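\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{propp}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{paragr}[thm]{}
\newtheorem{paragrp}[propp]{}
\newtheorem*{organization}{Organization of the paper}
\newtheorem*{notation}{Notation and terminology}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Op}{\mathcal{O}\mathrm{p}}
\newcommand{\rOp}{\Op_{\mathrm{r}}}
\newcommand{\nsrOp}{\Op_{\mathrm{ns,r}}}
\newcommand{\nsOmega}{\Omega_{\mathrm{ns}}}
\newcommand{\OmSp}{\Omega\text{-}\mathcal{S}p}
\newcommand{\nsOmSp}{\nsOmega\text{-}\mathcal{S}p}
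\newcommand{\Psh}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Zd}{\mathbf{Z}/2\mathbf{Z}}
\title[On the rigidity of the $(\infty,1)$-category of $\infty$-operads]
{On the rigidity of the $(\infty,1)$-category\\ of $\infty$-operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ara, Groth and Guti\'errez that the
autoequivalences of the $(\infty,1)$-category of $\infty$-operads form a
contractible $\infty$-groupoid. We show directly that each autoequivalence
receives exactly one natural transformation from the identity. This avoids
proving that trees are preserved, and it avoids computing the
autoequivalences of the category of trees. With one more lemma, the argument
gives the group $\Zd$ for non-symmetric $\infty$-operads.
\end{abstract}

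\maketitle
\tableofcontents

\section{Introduction}

The theory of $\infty$-operads has several models, and these are known to be
equivalent; see for instance \cite{CM, CHH}. How far such comparisons are
from being unique is measured by the autoequivalences of any one model. For
$(\infty,1)$-categories, To\"en \cite{Toen} found the group $\Zd$, and Lurie
gave another proof in \cite[Section~4.4]{LurieGI}. For
$(\infty,n)$-categories, Barwick and Schommer-Pries \cite{BSP} found
$(\Zd)^n$.

The case of $\infty$-operads is due to Ara, Groth and Guti\'errez \cite{AGG}.
They work with the quasi-category $\OmSp$ of complete dendroidal Segal
spaces, and their main theorem says that $\Aut(\OmSp)$ is a contractible Kan
complex. Their proof, the only one we know of, runs as follows. An
autoequivalence restricts to the ordinary category of rigid operads. There it
preserves a class of ``pseudo-corollas'', hence the corollas, hence their
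roots by a computation of pushouts, and hence all trees by a decomposition of
trees as colimits. The autoequivalences of the category $\Omega$ of trees are
then classified by a separate argument, and the density of $\Omega$ finishes
the proof.

\medskip

In this paper, we give a simpler proof of this theorem
(Theorem~\ref{thm:main}) and of its non-symmetric companion
(Theorem~\ref{thm:ns}). We do not return to $(\infty,n)$-categories, for
which \cite{AGG} reproves the result of \cite{BSP}.

The strategy is to ask for less. Since $\Map(G,F)\simeq\Map(\id,G^{-1}F)$, it
is enough to show that every autoequivalence $F$ receives a unique natural
transformation from the identity. \emph{There is no need to show that this
transformation is invertible.} By density, we only have to produce natural
maps $T\to FT$ for trees~$T$. Naturality dictates their effect on colours,
and a map to $FT$ is determined by its effect on colours. So uniqueness and
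naturality are automatic, and existence can be checked one operation at a
time, that is, on corollas. This takes two short lemmas. A retract argument
shows that $F$ preserves corollas, and a map to the operad of truth values
shows that it preserves their roots. No colimit of operads is computed.

Several ingredients are borrowed. The combined use of a dense subcategory and
of discrete objects comes from \cite{Toen, LurieGI, BSP}, and our thin
operads are analogous to the posets used in \cite{LurieGI}. The description
of the discrete objects as rigid operads comes from \cite{AGG}, as does the
idea of examining colours, corollas and roots in turn; we prove all that we
need of this. The retract argument adapts the one given for the $n$-cell in
\cite[Section~4]{BSP}, which for the arrow category goes back to Lawvere
\cite{Lawvere}. Studying an autoequivalence through the bijections it induces
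on underlying sets is a standard method in universal algebra \cite{PZ}. What
we add is the reduction described above and the argument with truth values.

\begin{organization}
Section~\ref{sec:review} contains the definitions and the two general results
that we quote, namely the nerve theorem for operads and the universal
property of localized presheaves. Section~\ref{sec:sym} contains the whole
proof of the main theorem. Section~\ref{sec:ns} treats non-symmetric operads.
\end{organization}

\begin{notation}
For a quasi-category $\cC$, we write $\Aut(\cC)$ for the \emph{full}
subcategory of $\Fun(\cC,\cC)$ on the equivalences. Thus, as in \cite{AGG},
its morphisms are not assumed to be invertible. We write $\Map$ for mapping
spaces, $F^{-1}$ for a quasi-inverse of $F$, and $\Psh(A)$ for the
quasi-category of presheaves of spaces on a small category~$A$. A space is
\emph{discrete} if it is equivalent to a set. Ordinary categories are
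regarded as quasi-categories.
\end{notation}

\section{Review of operads and \texorpdfstring{$\Omega$}{Omega}-spaces}
\label{sec:review}

\begin{paragrp}\label{par:thin}
Let $\Op$ be the category of small symmetric coloured operads in sets, with
nullary operations allowed. An operation in $P(x_1,\dots,x_n;y)$ is said to
have \emph{profile} $(x_1,\dots,x_n;y)$. An operad is \emph{rigid} if all its
invertible unary operations are identities. The rigid operads form a full
subcategory $\rOp$ of $\Op$.

An operad is \emph{thin} if it has at most one operation of each profile. If
$Q$ is thin, a morphism $P\to Q$ is the same as a function $f$ on colours
such that
\[
P(x_1,\dots,x_n;y)\neq\varnothing
\quad\Longrightarrow\quad
Q(f(x_1),\dots,f(x_n);f(y))\neq\varnothing .
\]
Indeed, each axiom for a morphism equates two operations of the same profile.
\end{paragrp}

\begin{paragrp}\label{par:trees}
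The category $\Omega$ of Moerdijk and Weiss \cite{MW} is the full subcategory
of $\Op$ on the operads freely generated by finite rooted trees, with the
edges as colours and the vertices as generators. An operation of a tree is a
subtree together with an ordering of its leaves. A subtree is determined by
its root and leaves, so \emph{trees are thin}. A unary operation other than
an identity moves strictly towards the root, so \emph{trees are rigid}. We
write $i\colon\Omega\to\rOp$ for the inclusion.

The tree $\eta$ has one colour and only an identity operation. The
\emph{corolla} $C_n$, for $n\ge0$, has colours $\ell_1,\dots,\ell_n,r$. Its
operations are the identities, a generator $c$ of profile
$(\ell_1,\dots,\ell_n;r)$, and the permutations of $c$. We identify the
colours of an operad $P$ with the morphisms $\eta\to P$, and its $n$-ary
operations with the morphisms $C_n\to P$.
\end{paragrp}

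\begin{paragrp}\label{par:spaces}
A \emph{dendroidal set} is a presheaf of sets on $\Omega$. We identify
dendroidal sets with the full subcategory of $\Psh(\Omega)$ on the presheaves
with discrete values. This inclusion has the objectwise $\pi_0$ as a left
adjoint, so $\Map(X,Y)$ is discrete whenever $Y$ is a dendroidal set. The
\emph{nerve} of an operad $P$ is the dendroidal set
$NP\colon T\mapsto\Op(T,P)$.

The \emph{spine} $I_T\subseteq NT$ of a tree $T$ is the union of its edges
and of the corollas at its vertices. Let $\I$ be the set of inclusions
$I_T\to NT$.

Let $J$ be the free-standing isomorphism and let $J\otimes T$ be its
Boardman--Vogt tensor product with $T$. A morphism $J\otimes T\to P$ is a
triple $(f,g,\alpha)$, where $f,g\colon T\to P$ are morphisms and $\alpha$ is
a \emph{natural isomorphism}: a family of invertible operations
$\alpha_x\in P(f(x);g(x))$ with
$\alpha_y\circ f(p)=g(p)\circ(\alpha_{x_1},\dots,\alpha_{x_n})$ for all
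$p\in T(x_1,\dots,x_n;y)$. The assignment $f\mapsto(f,f,\id)$ is
corepresented by a morphism $j_T\colon J\otimes T\to T$. Let $\J$ be the set
of the maps $N(j_T)$.

A presheaf $Y$ is \emph{local} for a set of maps if $\Map(-,Y)$ sends them to
equivalences. The quasi-category $\OmSp$ of \emph{$\Omega$-spaces}, or
complete dendroidal Segal spaces, is the full subcategory of $\Psh(\Omega)$
on the $(\I\cup\J)$-local objects \cite{CM}, \cite[Section~5.2]{AGG}.
\end{paragrp}

\begin{propp}[Cisinski--Moerdijk, Weber]\label{prop:nerve}
The functor $N$ is an equivalence from $\Op$ onto the category of $\I$-local
dendroidal sets.
\end{propp}

\begin{proof}
See \cite[Corollary~2.6]{CM} or \cite[Example~4.27]{Weber}.
\end{proof}

\begin{propp}[Lurie]\label{prop:dense}
Let $A$ be a small category and let $\cC\subseteq\Psh(A)$ consist of the
objects local for some set of maps. Suppose that the Yoneda embedding factors
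through a functor $i\colon A\to\cC$. Then, for colimit-preserving
$F,G\colon\cC\to\cC$, restriction is an equivalence
$\Map(G,F)\simeq\Map(Gi,Fi)$.
\end{propp}

\begin{proof}
Combine \cite[Theorem~5.1.5.6 and Proposition~5.5.4.20]{HTT}.
\end{proof}

\section{Autoequivalences of \texorpdfstring{$\infty$}{oo}-operads}
\label{sec:sym}

We first treat the ordinary category $\rOp$ and then deduce the theorem.

\subsection{Autoequivalences of rigid operads}\label{subsec:rigid}

Fix an autoequivalence $F$ of $\rOp$.

\begin{lemma}\label{lem:eta}
There is exactly one morphism $e\colon\eta\to F\eta$, and it is invertible.
\end{lemma}

\begin{proof}
The only operad without colours is the initial one. Neither $F\eta$ nor
$F^{-1}\eta$ is initial, so there are morphisms $\eta\to F\eta$ and
$\eta\to F^{-1}\eta$. The second gives a morphism $F\eta\to\eta$. Now $\eta$,
and hence $F\eta$, has no endomorphism but the identity. Both claims follow.
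\end{proof}

\begin{paragr}
For a colour $x\colon\eta\to P$ of a rigid operad, put $x'=F(x)\circ e$.
Since $F$ is fully faithful, $x\mapsto x'$ is a bijection from the colours of
$P$ to those of $FP$. For every morphism $f\colon P\to Q$ we have
\begin{equation}\label{eq:nat}
(Ff)(x')=f(x)'.\tag{$\star$}
\end{equation}
\end{paragr}

\begin{lemma}\label{lem:thin}
If a rigid operad $P$ is thin, then so is $FP$.
\end{lemma}

\begin{proof}
Let $p,q\colon C_n\to FP$ agree on colours. Choose an isomorphism
$h\colon FQ\to C_n$ and write $ph=Ff$ and $qh=Fg$. By \eqref{eq:nat}, the
morphisms $f,g\colon Q\to P$ agree on colours. Hence $f=g$ and $p=q$.
\end{proof}

\begin{lemma}\label{lem:corolla}
For every $n\ge0$, we have $FC_n\cong C_n$.
\end{lemma}

\begin{proof}
Let $k\colon\partial C_n\to C_n$ be the inclusion of the suboperad formed by
all the colours and their identities. Every morphism to $C_n$ either factors
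through $k$ or has a section: if it does not factor, then $c$ is in its
image, and a preimage of $c$ defines a section. As $F$ is an equivalence,
every morphism of $\rOp$ with target $FC_n$ either factors through $Fk$ or
has a section.

The morphism $Fk$ is bijective on colours by \eqref{eq:nat}, and injective on
operations because it is a monomorphism. It is not invertible, so it misses
some operation $C_m\to FC_n$. This morphism therefore has a section. Thus
$FC_n$ is isomorphic to a suboperad $R\subseteq C_m$ onto which $C_m$
retracts.

If $R$ had only identity operations, the retraction would send the generator
to an identity, and so all colours of $C_m$ to a single one. This would give
$FC_n\cong\eta\cong F\eta$, although $C_n\not\cong\eta$. So $R$ contains the
generator and $R=C_m$. Finally, $m=n$ because $FC_n$ has $n+1$ colours.
\end{proof}

\begin{paragr}
Let $B$ be the \emph{operad of truth values}. It is the thin operad with
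colours $0$ and $1$ which has an operation of profile $(x_1,\dots,x_n;y)$
exactly when $x_1\cdots x_n\le y$, the empty product being $1$. It is rigid.
It has a nullary operation with output $1$, and none with output $0$.
\end{paragr}

\begin{lemma}\label{lem:root}
The operad $FC_n$ has an operation of profile $(\ell_1',\dots,\ell_n';r')$.
\end{lemma}

\begin{proof}
Since $FC_0\cong C_0$, the nullary operations of $FB$ with output $y'$
correspond to the morphisms $FC_0\to FB$ with $r'\mapsto y'$. By
\eqref{eq:nat}, these correspond to the morphisms $C_0\to B$ with
$r\mapsto y$. So $FB$ has a nullary operation $t$ with output $1'$, and none
with output $0'$.

By Lemma~\ref{lem:corolla}, $FC_n$ has an operation $q$ whose profile lists
each of $\ell_1',\dots,\ell_n',r'$ once. Suppose that its output is some
$\ell_j'$. Let $\chi\colon C_n\to B$ send $\ell_j$ to $0$ and all other
colours to $1$; this is a morphism because $\chi(r)=1$. Then $(F\chi)(q)$ has
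profile $(1',\dots,1';0')$. Composing it with $t$ at every input gives a
nullary operation with output $0'$, a contradiction.

Hence the output of $q$ is $r'$, and it remains to permute its inputs.
\end{proof}

\begin{prop}\label{prop:key}
There is exactly one natural transformation $u\colon i\to Fi$ of functors
$\Omega\to\rOp$.
\end{prop}

\begin{proof}
Any such $u$ has $u_\eta=e$ by Lemma~\ref{lem:eta}. Naturality with respect
to a colour $x\colon\eta\to T$ then gives $u_T(x)=x'$. This determines $u_T$,
since $FT$ is thin by Lemma~\ref{lem:thin}.

Conversely, let $p\colon C_n\to T$ be an operation of profile
$(x_1,\dots,x_n;y)$. Then $Fp$ sends the operation of Lemma~\ref{lem:root} to
an operation of $FT$ of profile $(x_1',\dots,x_n';y')$. By
paragraph~\ref{par:thin}, $x\mapsto x'$ therefore defines a morphism
$u_T\colon T\to FT$. For $f\colon S\to T$ in $\Omega$, the morphisms
$Ff\circ u_S$ and $u_T\circ f$ agree on colours by \eqref{eq:nat}, so they
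are equal.
\end{proof}

\subsection{Autoequivalences of \texorpdfstring{$\Omega$}{Omega}-spaces}

\begin{lemma}\label{lem:discrete}
The nerve identifies $\rOp$ with the full subcategory of $\OmSp$ on the
presheaves with discrete values. In particular, trees are $\Omega$-spaces.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:nerve}, the $\I$-local dendroidal sets are the
nerves $NP$. As $N$ is fully faithful, $NP$ is $\J$-local if and only if, for
every tree $T$, each natural isomorphism between morphisms $T\to P$ is an
identity. This holds if $P$ is rigid, and for $T=\eta$ it says that $P$ is
rigid.
\end{proof}

\begin{thm}[Ara--Groth--Guti\'errez]\label{thm:main}
$\Aut(\OmSp)$ is a contractible Kan complex.
\end{thm}

\begin{proof}
Let $F$ be an autoequivalence of $\OmSp$. If an $\Omega$-space $Y$ has
discrete values, then so does $FY$, because
\[
(FY)(T)\simeq\Map(T,FY)\simeq\Map(F^{-1}T,Y)
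\]
is discrete by paragraph~\ref{par:spaces}. The same holds for $F^{-1}$. By
Lemma~\ref{lem:discrete}, $F$ thus restricts to an autoequivalence of $\rOp$.

Equivalences preserve colimits, so Proposition~\ref{prop:dense} gives
$\Map(\id,F)\simeq\Map(i,Fi)$. Both $i$ and $Fi$ take values in the full
subcategory $\rOp$, which is an ordinary category. Hence $\Map(i,Fi)$ is the
set of ordinary natural transformations $i\to Fi$, and this is a point by
Proposition~\ref{prop:key}.

For any two autoequivalences $F$ and $G$, it follows that
\[
\Map(G,F)\simeq\Map(\id,G^{-1}F)\simeq\ast .
\]
A non-empty quasi-category with contractible mapping spaces is a contractible
Kan complex.
\end{proof}

\begin{rem}
The strict versions of the theorem, also proved in \cite{AGG}, follow in the
same way. Subsection~\ref{subsec:rigid} applies unchanged to $\Op$. By
Proposition~\ref{prop:nerve}, $\Omega$ is dense in $\Op$ and in $\rOp$, so in
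both cases natural transformations $\id\to F$ correspond bijectively to
natural transformations $i\to Fi$. Hence $\Aut(\Op)$ and $\Aut(\rOp)$ are
contractible groupoids.
\end{rem}

\section{Autoequivalences of non-symmetric
\texorpdfstring{$\infty$}{oo}-operads}
\label{sec:ns}

The symmetric group actions were needed only in the last sentence of the
proof of Lemma~\ref{lem:root}. In this section, we see what remains without
them.

\subsection{Preliminaries on non-symmetric operads}

\begin{paragr}
The definitions of Section~\ref{sec:review} make sense for non-symmetric
operads and planar trees, with $J\otimes T$ defined by the universal property
in paragraph~\ref{par:spaces}. We obtain an inclusion
$i\colon\nsOmega\to\nsrOp$ of planar trees into rigid non-symmetric operads,
and a quasi-category $\nsOmSp$, as in \cite[Section~6]{AGG}. The nerve is
again an equivalence from non-symmetric operads onto $\I$-local presheaves of
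sets, by Weber's nerve theorem \cite[Section~4]{Weber}.
\end{paragr}

\begin{paragr}\label{par:mirror}
The \emph{mirror} $MP$ of a non-symmetric operad $P$ has the same colours as
$P$, and $(MP)(x_1,\dots,x_n;y)=P(x_n,\dots,x_1;y)$. The involution $M$
preserves planar trees, so it induces an involution of $\Psh(\nsOmega)$,
which sends $NP$ to $N(MP)$. This involution sends the spine of $T$ to that
of $MT$, and $N(j_T)$ to $N(j_{MT})$. It therefore restricts to an
autoequivalence of $\nsOmSp$, still denoted by $M$.
\end{paragr}

\subsection{Autoequivalences of rigid non-symmetric operads}

\begin{paragr}\label{par:pi}
Let $F$ be an autoequivalence of $\nsrOp$. Lemmas~\ref{lem:eta},
\ref{lem:thin} and~\ref{lem:corolla} hold with the same proofs. The proof of
Lemma~\ref{lem:root}, without its final permutation, shows that the generator
of $FC_n$ has profile $(\ell'_{\pi(1)},\dots,\ell'_{\pi(n)};r')$ for a unique
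permutation $\pi=\pi_n(F)$ in $\Sigma_n$. Applying $F$ to a morphism
$C_n\to P$, we get
\begin{equation}\label{eq:pi}
P(x_1,\dots,x_n;y)\ne\varnothing
\ \Longrightarrow\
(FP)(x'_{\pi(1)},\dots,x'_{\pi(n)};y')\ne\varnothing .
\tag{$\star\star$}
\end{equation}

By the uniqueness in Lemma~\ref{lem:eta}, the bijections $x\mapsto x'$ are
compatible with natural isomorphisms and with composition of
autoequivalences. So $\pi_2(F)$ depends only on the isomorphism class of $F$.
Moreover, \eqref{eq:pi} for $G$, applied to the generator of $FC_2$, gives
$\pi_2(GF)=\pi_2(G)\pi_2(F)$. Clearly $\pi_2(\id)=1$ and $\pi_2(M)\ne1$.
\end{paragr}

\begin{lemma}\label{lem:binary}
If $\pi_2(F)=1$, then $\pi_n(F)=1$ for all $n$.
\end{lemma}

\begin{proof}
We may assume $n\ge3$. Choose a planar tree $T$ whose vertices are all
binary, with leaves $x_1,\dots,x_n$ in this order and root $y$. It has
exactly one $n$-ary operation, of profile $(x_1,\dots,x_n;y)$. Since
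$FC_n\cong C_n$, the operad $FT$ also has exactly one $n$-ary operation. By
\eqref{eq:pi}, its profile is $(x'_{\pi(1)},\dots,x'_{\pi(n)};y')$ with
$\pi=\pi_n(F)$. On the other hand, applying \eqref{eq:pi} to each vertex of
$T$ and composing in $FT$ gives an operation of profile
$(x_1',\dots,x_n';y')$. Hence $\pi=1$.
\end{proof}

\begin{prop}\label{prop:nskey}
There is exactly one natural transformation $i\to Fi$ if $\pi_2(F)=1$, and
there is none otherwise.
\end{prop}

\begin{proof}
If $\pi_2(F)=1$, the conclusion of Lemma~\ref{lem:root} holds by
Lemma~\ref{lem:binary}, and the proof of Proposition~\ref{prop:key} applies.
Conversely, any $u\colon i\to Fi$ is given on colours by $x\mapsto x'$. Then
$u_{C_2}(c)$ has profile $(\ell_1',\ell_2';r')$, so $\pi_2(F)=1$.
\end{proof}

\subsection{Autoequivalences of planar
\texorpdfstring{$\Omega$}{Omega}-spaces}

\begin{thm}[Ara--Groth--Guti\'errez]\label{thm:ns}
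$\Aut(\nsOmSp)$ is equivalent to the discrete monoidal category $\Zd$, with
the mirror as its non-trivial element.
\end{thm}

\begin{proof}
As in Lemma~\ref{lem:discrete} and Theorem~\ref{thm:main}, every
autoequivalence restricts to $\nsrOp$, and $\Map(G,F)$ is equivalent to the
set of natural transformations $i\to G^{-1}Fi$. By
Proposition~\ref{prop:nskey} and paragraph~\ref{par:pi}, this set is a point
if $\pi_2(G)=\pi_2(F)$ and is empty otherwise. Thus $\pi_2$ defines a fully
faithful functor from $\Aut(\nsOmSp)$ to the discrete category
$\Sigma_2\cong\Zd$. It is surjective because of the autoequivalence $M$ of
paragraph~\ref{par:mirror}. It is monoidal because it respects composition
and its target is discrete.
\end{proof}

\end{document}
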